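\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\osc}{osc}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\Ao}{\mathring{A}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Limiting Laws for $\Tr\varphi(M)A$:\\ Wigner Matrices with Four Moments and Rough Test Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the asymptotic law of $\Tr\varphi(M)A$, where $M$ is an $n\times n$ real symmetric Wigner matrix and $A$ is any non-random matrix with $\Tr A^TA=O(n)$. Lytova found this law for entries with an entire logarithm of the characteristic function and for test functions with about four derivatives. We require only a finite fourth moment and $\varphi\in H^1$. If $\Tr A=O(\sqrt n)$, finite $p$-variation with $p<2$ suffices. For a large class of $A$ with zero diagonal, two moments and almost everywhere continuity suffice. We also show that the natural strongest statement is false: there are bounded entries and continuous test functions with finite limiting variance for which the statistic is not tight under any centering.
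\end{abstract}

\section{Introduction}

Linear eigenvalue statistics of a Wigner matrix $M$ have Gaussian fluctuations \cite{LP1,Sh}, while the entries of $\varphi(M)$ in general do not \cite{LP2,ORS,PRS}. Lytova \cite{Ly} treated both phenomena together by studying
\begin{equation}\label{xi}
\xi_n^A[\varphi]=\Tr\varphi(M)A,
\end{equation}
where $A=A^{(n)}$ is non-random and $\Tr A^TA=O(n)$. The main special cases are the following.

\textit{1. Linear eigenvalue statistics:} $A=I$.

\textit{2. Matrix elements} $\sqrt n\,\varphi(M)_{jk}$: $A$ has a single non-zero entry, equal to $\sqrt n$.

\textit{3. Bilinear forms} $\sqrt n\,(\varphi(M)x,y)$ with unit vectors $x,y$: $A=\sqrt n\,xy^T$.

\noindent
Theorem 5.1 of \cite{Ly} gives the limiting law of (\ref{xi}) under three kinds of assumptions: the logarithm of the characteristic function of the entries is entire, $\int(1+|t|)^4|\widehat\varphi(t)|dt<\infty$, and infinitely many functionals of $A^{(n)}$ converge.

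These assumptions have been weakened for special $A$. Cipolloni, Erd\H{o}s and Schr\"oder \cite{CES} proved the CLT for (\ref{xi}), also on mesoscopic scales, when $\varphi\in H^2$, all moments are finite, $\|A\|\le1$ and $\Tr A^TA\ge n^\varepsilon$. For matrix elements, four moments suffice if $\varphi\in H^s$, $s>3$ \cite{ORS}, and bounded variation suffices if all moments are finite (Erd\H{o}s and Schr\"oder \cite{ES}). For $A=I$, Shcherbina \cite{Sh} reached $H^{3/2+\varepsilon}$ with four moments, and Sosoe and Wong \cite{SW} reached $H^{1+\varepsilon}$ for Hermitian matrices with subexponential tails. Results below $H^1$ need moment matching \cite{SW} or a smooth density; in the latter case Landon and Sosoe \cite{LS} obtained $H^{1/2+\varepsilon}$ in the bulk (see \cite{Zh} for Gaussian $\beta$-ensembles).

Our main result is Theorem \ref{t:main}. It shows that, up to a shift, the characteristic function of (\ref{xi}) is asymptotically that of a linear form in the entries of $M$ times an explicit factor $\exp(-x^2\Theta_n/2)$. No functional of $A$ is required to converge. The theorem holds in each of the following cases:
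\begin{itemize}
\item[(i)] four moments, arbitrary $A$, and $\varphi\in H^1$, in particular any Lipschitz $\varphi$;
\item[(ii)] four moments, $\Tr A=O(\sqrt n)$, and $\varphi$ of finite $p$-variation for some $p<2$, in particular of bounded variation or H\"older with exponent above $1/2$;
\item[(iii)] two moments, $\varphi$ bounded and almost everywhere continuous, and $A$ with zero diagonal, provided the entries are symmetrically distributed or the row sums of $A$ are small.
\end{itemize}
For $A=I$, case (i) improves the classes $H^{3/2+\varepsilon}$ and $H^{1+\varepsilon}$ above. Case (ii) covers all matrix elements and bilinear forms, and case (iii) covers the off-diagonal elements.

One would most like to assume only four moments and finiteness of the limiting variance, as in Johansson's conjecture for linear statistics \cite[Remark 2.5]{Jo}. Theorem \ref{t:no} shows that for general Wigner matrices this is false even for continuous $\varphi$, both for $A=I$ and for a matrix $A$ with zero diagonal. We do not determine the exact regularity thresholds. H\"older exponents in $(1/2,1)$ in case (i) and in $(0,1/2]$ in case (ii) remain open for general entries.

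The proof uses permutation invariance to reduce an arbitrary $A$ to three scalar quantities, and then estimates these down to the spectral scale $1/n$ with four moments. Several ingredients come from earlier work. The role of Chebyshev polynomials is known from \cite{Jo,SS,CES}. We combine the Lindeberg method with the fourth moment theorem as in \cite{NPR}. Poisson smoothing of the test function is taken from \cite{Sh,SW}, and our treatment of indicator functions is a variant of Pleijel's formula as used in \cite{ES}. The induction on scales follows \cite{BK,CMS}; for local laws with few moments see \cite{Ag,GNT}, and for isotropic laws with all moments see \cite{KY}. Sign changes and permutations were used in different ways in \cite{Si,RS}.

Section \ref{s:def} fixes notation and collects the tools. Section \ref{s:poly} treats polynomials and Section \ref{s:var} proves the variance bounds. Section \ref{s:main} contains the limiting law and the counterexamples. The resolvent estimates are proved in Section \ref{s:aux}.

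\textit{Convention}: $n$ is large, and $c$ denotes positive constants that do not depend on $n$, on matrix indices or on the spectral parameter. For a random variable $Y$ we write $\|Y\|_q=(\E|Y|^q)^{1/q}$.

\section{Definitions and Technical Means}\label{s:def}

Let $M=n^{-1/2}W$, where $W$ is real symmetric and $\{W_{jk}\}_{j\le k}$ are independent. The off-diagonal entries are distributed as $V$ and the diagonal ones as $V_0$, with
\begin{equation}\label{mom}
\E V=\E V_0=0,\qquad \E V^2=1,\qquad \E V_0^2<\infty .
\end{equation}
Put $\mu_k=\E V^k$ and $\kappa_4=\mu_4-3$. Test functions are real. Since $\varphi(M)$ is symmetric, we may take $A$ real symmetric, and we always assume
\begin{equation}\label{A}
\|A\|_{\HS}^2=\Tr A^2=O(n).
\end{equation}
We write
\[
\tau=n^{-1}\Tr A,\qquad \Ao=A-\tau I,\qquad \omega=n^{-1/2}(1,\dots,1)^T,\qquad
\xi^\circ_n[\varphi]=\xi_n^A[\varphi]-\tau\,\E\Tr\varphi(M).
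\]
The $p$-variation norm is $\|\varphi\|_{[p]}=\sup(\sum_j|\varphi(x_{j+1})-\varphi(x_j)|^p)^{1/p}$, with the supremum over increasing sequences. The Chebyshev coefficients of $\varphi$ are
\[
a_r=\frac2\pi\int_0^\pi\varphi(2\cos\theta)\sin((r+1)\theta)\sin\theta\,d\theta,\qquad
t_r=\frac1\pi\int_0^\pi\varphi(2\cos\theta)\cos (r\theta)\,d\theta .
\]
They satisfy $\sum_{r\ge0}a_r^2=\int\varphi^2\rho_{sc}$, where $\rho_{sc}$ is the semicircle density on $[-2,2]$, and $\sum_r r^2t_r^2\le c\|\varphi\|_{H^1}^2$. Define
\begin{align}
A_r&=a_r\Ao+t_r\tau I,\qquad b_n=\mu_3a_3\,n^{-3/2}\sum_{j\ne k}A_{jk},\notag\\
\Theta_n&=\frac2n\Tr\Ao^2\sum_{r\ge2}a_r^2+2\tau^2\sum_{r\ge2}rt_r^2
+\kappa_4\Big(\frac{a_2^2}{n}\sum_j\Ao_{jj}^2+2t_2^2\tau^2\Big)
+\frac{4\mu_3a_1}{n^{3/2}}\sum_{j\ne k}A_{jk}(A_2)_{jj},\notag\\
Z_n(x)&=\exp\big(ixb_n-x^2\Theta_n/2\big)\;\E\exp\big(ix\Tr A_1M\big).\label{Z}
\end{align}
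By (\ref{A}) and the Schwarz inequality, $Z_n(x)$ is continuous in $\varphi\in H^1$, uniformly in $n$. If all $t_r$ are replaced by $0$, the same holds for $\varphi\in L^2(\rho_{sc})$.

We use the following known facts.

\begin{proposition}\label{p:known}
\begin{enumerate}
\item[(a)] \cite{BS,BY} The expected eigenvalue distribution of $M$ converges weakly to $\rho_{sc}$. If $\mu_4<\infty$, then $\|M\|\to2$ in probability.
\item[(b)] (Burkholder--Rosenthal, \cite{Pi}) For martingale differences $d_j$ in a Hilbert space and $q\ge2$,
\[
\E\Big\|\sum d_j\Big\|^q\le c_q\Big(\E\Big(\sum\E_{j-1}\|d_j\|^2\Big)^{q/2}+\sum\E\|d_j\|^q\Big).
\]
\item[(c)] (Freedman, \cite{Fr}) For real martingale differences with $|d_j|\le b$,
\[
\Pb\Big\{\Big|\sum d_j\Big|\ge t,\ \sum\E_{j-1}d_j^2\le v\Big\}\le2\big(ev/(bt)\big)^{t/b}.
\]
\item[(d)] (Efron--Stein, \cite{BLM}) A function $F$ of independent variables satisfies $\Var F\le\sum_j\E(F-F_j)^2$, where $F_j$ is obtained by replacing the $j$th argument by any independent variable.
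\item[(e)] \cite{MOO} A multilinear polynomial $Q$ of bounded degree in independent centered variables with unit variances and bounded fourth moments satisfies $\|Q\|_3\le c\|Q\|_2$.
\item[(f)] \cite{NP,PT} Let $Q_r=Q_r^{(n)}$, $1\le r\le k$, be homogeneous multilinear forms of degree $r$ in independent standard Gaussians, with bounded variances. View the symmetric kernel of $Q_r$ as a matrix indexed by $l$-tuples and $(r-l)$-tuples. If its operator norm tends to $0$ for all $1\le l<r\le k$, then $\E\exp(i\sum Q_r)-\exp(-\sum\E Q_r^2/2)\to0$.
\end{enumerate}
\end{proposition}

The condition in (f) implies the usual condition on contractions, because $\|ff^T\|_{\HS}\le\|f\|\,\|f\|_{\HS}$.

When $\mu_4<\infty$, fix $\mu>\mu_4+\E V_0^2$. An $N\times N$ real symmetric matrix $H$, $N\le n$, is called \emph{$\delta$-admissible} ($\delta\le1$) if its entries on and above the diagonal are independent, centered and bounded by $\delta$, and
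\[
\E H_{jk}^2=1/n,\quad \E H_{jk}^4\le\mu/n^2\quad(j\neq k),\qquad \E H_{jj}^2\le\mu/n .
\]
For $e=\{j,k\}$, let $H^e$ be $H$ with the entry $H_e$ replaced by an independent copy conditioned to be at most $2\|H_e\|_2$ in modulus. By Chebyshev's inequality,
\begin{equation}\label{copy}
\text{$H^e$ is independent of $H_e$, and }\ \E F(H^e)\le\tfrac43\,\E F(H)\ \text{ for all }F\ge0 .
\end{equation}

Discontinuous test functions do not allow us to recenter the matrix after truncation, so we truncate as follows.

\begin{lemma}\label{l:trunc}
Let $\mu_4<\infty$. There are $\delta_n\to0$ and $\delta_n$-admissible $n\times n$ matrices $M'$, with identically distributed off-diagonal entries and identically distributed diagonal entries, such that $n^{3/2}\E(M'_{12})^3\to\mu_3$ and the expected number of entries in which $M$ and $M'$ differ tends to $0$.
\end{lemma}

\begin{proof}
Let $Y$ be $V$ or $V_0$, let $L\to\infty$, and put $d=\E\{Y^2;|Y|>L\}$. If $d=0$, keep $Y$. Otherwise, the law of $Y$ conditioned on $|Y|\le L$ has second moment $\E Y^2-(1+o(1))d$ and mean at most $(1+o(1))d/L$ in modulus. Mix it with a law on $\{\pm L/2\}$, taken with the weight $q=(4+o(1))d/L^2$ that restores the second moment. Since $qL/2=(2+o(1))d/L$, this two-point law can be chosen to make the mean zero.

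The total variation distance from the law of $Y$ is $O(d/L^2)$. This is $o(L^{-4})$ for $V$ and $o(L^{-2})$ for $V_0$. In particular the third and fourth moments of $V$ change by $o(1)$. Take $L=\delta_n\sqrt n$ with $\delta_n\to0$ slowly, and couple entry by entry.
\end{proof}

\begin{lemma}\label{l:sym}
Let $\Psi$ be a random real symmetric matrix whose law is invariant under conjugation by permutation matrices, and put $X=n^{-1}\sum_{j\ne k}\Psi_{jk}$. Let $B$ be real symmetric with $\Tr B=0$, with diagonal part $B_d$ and off-diagonal part $B_o$. Then
\begin{align*}
c\,\E(\Tr B\Psi)^2\le{}& n^{-2}\|B\|_{\HS}^2\,\E\|\Psi\|_{\HS}^2+n^{-1}\|B_o\omega\|^2\,\E\|\Psi\omega\|^2\\
&+\|B_d\|_{\HS}^2\,\E(\Psi_{11}-\Psi_{22})^2+(B_o\omega,\omega)^2\,\E X^2 .
\end{align*}
If $B_d=0$ and the law of $\Psi$ is also invariant under conjugation by diagonal sign matrices, then the first term alone suffices.
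\end{lemma}

\begin{proof}
For exchangeable $Y_j$ and $\sum y_j=0$ we have
\begin{equation}\label{exch}
\E\Big(\sum y_jY_j\Big)^2=\tfrac12\|y\|^2\,\E(Y_1-Y_2)^2 .
\end{equation}
This handles $B_d$. For $j\ne k$ write $B_{jk}=\beta+y_j+y_k+B'_{jk}$, where $\sum y_j=0$ and $B'$ has zero diagonal and zero row sums. This decomposition is orthogonal, $(n-1)\beta=(B_o\omega,\omega)$, and $\|y\|^2\le c\|B_o\omega\|^2/n$.

The constant part contributes $n\beta X$. The second part contributes $2\sum y_jR_j$, where $R_j=\sum_{k\ne j}\Psi_{jk}$. Here we apply (\ref{exch}) and $\sum R_j^2\le2n\|\Psi\omega\|^2+2\|\Psi\|^2_{\HS}$.

For two-element sets $e,e'$, the expectation $\E\Psi_e\Psi_{e'}$ depends only on $|e\cap e'|$. It is therefore a linear combination of $1$, $|e\cap e'|$ and $\mathbf 1_{e=e'}$. The first two contribute nothing when the row sums vanish, so $\E(\Tr B'\Psi)^2=\gamma\|B'\|_{\HS}^2$ with $\gamma$ independent of $B'$. The matrices $B'$ form a space of dimension $n(n-3)/2$. Summing over an orthonormal basis gives $\gamma\, n(n-3)/2\le\E\|\Psi\|_{\HS}^2$.

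Under sign invariance, distinct off-diagonal entries of $\Psi$ are orthogonal, which gives the last claim.
\end{proof}

\section{Polynomial test functions}\label{s:poly}

In this section $\mu_4<\infty$ and $\varphi$ is a polynomial. For a symmetric $B$ and $r\ge2$ put
\[
Q_r(B)=\sum B_{j_0j_r}M_{j_0j_1}M_{j_1j_2}\cdots M_{j_{r-1}j_r},
\]
where the indices are pairwise distinct, except that $j_0=j_r$ is allowed if $r\ge3$. Define
\[
S_1(B)=\Tr BM,\qquad S_2(B)=Q_2(B)+\sum_{j\ne k}B_{jj}(M_{jk}^2-1/n),\qquad S_r(B)=Q_r(B)\quad(r\ge3).
\]

\begin{lemma}\label{l:exp}
With $M'$ in place of $M$, the variable $\xi_n^\circ[\varphi]$ is bounded in $L^2$, and
\[
\Big\|\xi_n^\circ[\varphi]-b_n-\sum_{r\ge1}S_r(A_r)\Big\|_2\to0 .
\]
\end{lemma}

\begin{proof}
We write $M$ for $M'$. It suffices to take $\varphi(\lambda)=\lambda^k$, and to treat $B=\Ao$ and $B=I$ separately. Expand $\Tr BM^k$ as a sum over walks of length $k$, and group the walks by shape. A shape is a walk on a connected graph with $v$ unlabelled vertices, whose edges $e$ (loops allowed) are traversed $m_e\ge1$ times.

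Write each $M_e^{m_e}$ as its mean plus its centered part, and expand. A term is specified by a shape and by the set $F$ of edges carrying the centered part. It vanishes unless $F$ contains all edges with $m_e=1$.

\emph{Size of the terms with $F\ne\emptyset$.} Let the graph formed by $F$ have $f$ vertices, $l$ components and cycle rank $\beta$, so that $|F|=f-l+\beta$. Let $\beta+\gamma$ be the cycle rank of the whole graph. Then $\gamma\ge0$, and $v-f+l-1+\gamma$ edges lie outside $F$. Among the edges that are not loops, let $d$ be the number in $F$ with $m_e\ge2$, and $g$ the number outside $F$ with $m_e\ge3$. Put $\epsilon=1$ for open walks and $\epsilon=0$ for closed ones.

Labellings with different images of $F$ give orthogonal summands. Apply the Schwarz inequality to the sum over the labels of the other $v-f$ vertices, and use $\|B\|_{\HS}^2=O(n)$. The second moment of the term is then at most
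\[
c\,n^{v-f}\,n^{v-\epsilon}\prod_{e\in F}\E M_e^{2m_e}\prod_{e\notin F}(\E M_e^{m_e})^2 .
\]
For $e\in F$ not a loop, the factor is $n^{-1}$, $O(n^{-2})$ or $o(n^{-2})$ according as $m_e=1$, $m_e=2$ or $m_e\geq3$. For a loop in $F$ it is $O(n^{-1})$, and $o(n^{-1})$ if $m_e\ge2$. For $e\notin F$ it is $O(n^{-2})$, and $O(n^{-3})$ if $e$ is counted by $g$. So the second moment is $O(n^\varkappa)$, where
\[
\varkappa=2-l-\beta-d-2\gamma-g-\epsilon .
\]

For an open walk $\varkappa\le0$. Equality forces the graph to be a tree with simple edges in $F$ and double edges outside $F$. Then $F$ is the path between the endpoints.

A closed walk crosses every bridge an even number of times. If $\beta=d=0$, the edges of $F$ are simple, so $\gamma\ge1$ and $\varkappa<0$. Otherwise $\varkappa\le0$, with equality only if $l=\beta+d=1$ and $\gamma=g=0$. After discarding the terms with an $o(\cdot)$ factor, $F$ is a simple loop, one double edge, or a cycle of simple edges.

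Thus in every surviving term the walk makes some number $r\ge1$ of steps along $F$, and goes around plane trees of double edges attached to $F$.

\emph{Counting.} Suppose the starting vertex belongs to $F$. The sum over the labels of the tree vertices cancels the factors $\E M_e^2=1/n$, up to a factor $1+O(1/n)$. What remains is the open or the closed part of $S_r(B)$. The walk is determined by $r+1$ rooted plane trees, inserted before, between and after the $r$ steps. With $C$ the Catalan generating function, the number of such terms is the ballot number
\[
[x^k]\,x^rC(x^2)^{r+1}=a_r .
\]

If the starting vertex is not in $F$, the walk is closed. The sum over the label of that vertex produces $\Tr B-\sum_{j\in J}B_{jj}$, where $J$ is the set of the other labels. For $B=\Ao$ the trace vanishes, and the term is $O(1/n)$ in $L^2$.

For $B=I$, every surviving term equals $(1+O(1/n))S_r(I)$, wherever the walk starts. Mark one of the $r$ steps along $F$ and rotate the walk so that it comes first. This shows that the number of terms is
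\[
\frac kr\,[x^k]\,x^rC(x^2)^r=\binom{k}{(k-r)/2}=t_r .
\]

\emph{The terms with $F=\emptyset$.} For $B=I$ they are removed by the centering. For $B=\Ao$, closed shapes give multiples of $\Tr\Ao=0$. An open shape gives
\[
(1+O(1/n))\,n^{v-2}\sum_{j\ne j'}A_{jj'}\prod_e\E M_e^{m_e},\qquad\text{where }\sum_{j\ne j'}A_{jj'}=O(n^{3/2}).
\]
Every edge contributes $O(n^{-1})$. There are at least $v-1$ edges that are not loops, and one of them has odd multiplicity. Such an edge contributes $O(n^{-3/2})$ if $m_e=3$, and $O(n^{-2})$ if $m_e>3$. So only trees survive in which one triple edge joins the endpoints and all other edges are double. There are $[x^k]x^3C(x^2)^4=a_3$ such shapes, and together they give $b_n+o(1)$.
\end{proof}

\begin{theorem}\label{t:poly}
For the original matrix $M$ and every $x\in\mathbb R$,
\[
\E\exp\Big(ixb_n+ix\sum_{r\ge1}S_r(A_r)\Big)-Z_n(x)\to0 .
\]
\end{theorem}

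\begin{proof}
The diagonal entries of $M$ occur only in $S_1$ and factor out. With $e=\{j,k\}$ running over two-element sets, the rest of $\sum S_r(A_r)$ is
\[
\sum_e\big(\alpha_eW_e+\beta_e(W_e^2-1)\big)+Q,\qquad Q=\sum_{r\ge2}Q_r(A_r),
\]
where $\alpha_e=2a_1A_{jk}/\sqrt n$ and $\beta_e=((A_2)_{jj}+(A_2)_{kk})/n$. We have $\sum(\alpha_e^2+\beta_e^2)\le c$ and $\max|\beta_e|\le cn^{-1/2}$.

We claim that the operator norms in Proposition \ref{p:known}(f) are $O(n^{-1/2})$ for $Q_r(B)$ whenever $\|B\|^2_{\HS}=O(n)$, even after the kernel is replaced by its modulus. Split the $r$ edges of the path or cycle into two non-empty sets. It suffices to bound $n^{-r/2}\sum|B_{j_0j_r}|\,y\,y'$, where $y$ and $y'$ are non-negative $\ell^2$-normalized functions of the labels of the vertices of the two sets. The two sets share a vertex $j_s$ with $0<s<r$. For fixed $j_s$, the Schwarz inequality bounds the sum over the other labels by
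\[
n^{(r-2)/2}\|B\|_{\HS}\,\|y(j_s,\cdot)\|\,\|y'(j_s,\cdot)\| .
\]
Summing over $j_s$ gives the bound $\|B\|_{\HS}/n$, which proves the claim. In particular $\E(\partial Q/\partial W_e)^2\le c/n$ for every $e$.

Let $\mathcal H=\{e:|\alpha_e|>n^{-1/4}\}$, so that $|\mathcal H|\le c\sqrt n$. For $e\in\mathcal H$, delete $\beta_e(W_e^2-1)$ and all monomials of $Q$ that contain $W_e$. The error is $O(n^{-1/4})$ in $L^2$. Then $\sum_{e\in\mathcal H}\alpha_eW_e$ is independent of the remaining sum $\Phi$. We keep the notation $Q$ for the reduced polynomial.

In $\Phi$, replace the pairs $(W_e,W_e^2-1)$ one at a time by independent Gaussian pairs with the same covariance. The Taylor terms of order at most two agree. By Proposition \ref{p:known}(e), the total change of $\E e^{ix\Phi}$ is at most
\[
c\sum_{e\notin\mathcal H}\Big(|\alpha_e|^3+\|\partial Q/\partial W_e\|_2^3+|\beta_e|^3+\beta_e^2\,\E\big\{(V^2-1)^2\min(1,|\beta_e||V^2-1|)\big\}\Big)\to0 .
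\]
By Proposition \ref{p:known}(f), $\E e^{ix\Phi}=\exp(-x^2\Var\,\Phi/2)+o(1)$. Also
\[
\prod_{e\notin\mathcal H}\E e^{ix\alpha_eW_e}=\exp\Big(-\frac{x^2}2\sum_{e\notin\mathcal H}\alpha_e^2\Big)+o(1).
\]
It remains to check that
\[
2\mu_3\sum_e\alpha_e\beta_e+(\mu_4-1)\sum_e\beta_e^2+\sum_{r\ge2}\E Q_r(A_r)^2=\Theta_n+o(1).
\]
This follows from four formulas, each valid up to $o(1)$. The open part of $Q_r(B)$ has variance $2n^{-1}\sum_{j\ne k}B_{jk}^2$. For $r\ge3$ its closed part has variance $2n^{-1}\sum B_{jj}^2+2(r-1)(n^{-1}\Tr B)^2$. Finally,
\[
\sum_e\beta_e^2=n^{-1}\sum_j(A_2)_{jj}^2+t_2^2\tau^2,\qquad
\sum_e\alpha_e\beta_e=2a_1n^{-3/2}\sum_{j\ne k}A_{jk}(A_2)_{jj}.\qedhere
\]
\end{proof}

\section{Variance bounds for $\xi_n^A[\varphi]$}\label{s:var}

In this section $M$ stands for the matrix $M'$ of Lemma \ref{l:trunc}, and $G=(M-z)^{-1}$ with $z=E+i\eta$. Lemmas \ref{l:G} and \ref{l:iso} below show that, for $|E|\le5$ and $1/n\le\eta\le1$,
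\begin{equation}\label{res}
\|G_{jk}\|_4\le c,\qquad \|G_{11}-G_{22}\|_2+\|(G\omega,\omega)-n^{-1}\Tr G\|_2\le c(n\eta)^{-1/2}.
\end{equation}
Let $\sigma$ be the normalized eigenvalue counting measure. Let $\sigma_1,\sigma_2,\sigma_\omega$ be the spectral measures of the first two basis vectors and of $\omega$. A positive measure with Stieltjes transform $s$ gives an interval $I\ni E$ mass at most $2|I|\Im s(E+i|I|)$. So each $\sigma_*$ among these four measures satisfies
\begin{equation}\label{mass}
\|\sigma_*(I)\|_2\le c|I|\qquad\text{for } I\subset[-5,5],\ |I|\ge1/n .
\end{equation}

\begin{theorem}\label{t:var}
Let $\varphi$ have compact support in $(-3,3)$, and let $1\le p<2$.
\begin{enumerate}
\item[(a)] $\Var\Tr\varphi(M)\le c\|\varphi\|_{H^1}^2$.
\item[(b)] If $\|\varphi\|_{[p]}\le1$, then $\limsup_{n}\|\Tr\varphi(M)\Ao\|_2\le c\|\varphi\|_{L^1}^{1-p/2}$.
\item[(c)] If $\|\varphi\|_{[p]}\le1$, then $\Var\Tr\varphi(M)=o(n)$.
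\end{enumerate}
\end{theorem}

\begin{proof}
Let $P_\eta$ be the Poisson kernel.

(a) Take $\eta=1/n$ and $\psi=\varphi-P_\eta*\varphi$. By the Fourier transform, $\|\psi\|_{L^2}\le\eta\|\varphi'\|_{L^2}$ and $\|\psi'\|_{L^2}\le\|\varphi'\|_{L^2}$. Partition $[-4,4]$ into intervals $I$ of length $\eta$. Then
\[
\sum_I\sup_I\psi^2\le c\big(\eta^{-1}\|\psi\|_{L^2}^2+\eta\|\psi'\|_{L^2}^2\big)\le c\eta\|\varphi'\|_{L^2}^2 .
\]
Outside $[-4,4]$ we have $|\psi|\le c\eta\|\varphi\|_{L^1}$. By (\ref{mass}) and the Schwarz inequality, $\|\Tr\psi(M)\|_2\le c\|\varphi\|_{H^1}$.

Let $\theta_M(E)=\sum_j\arg(\lambda_j-E-i\eta)$, where the $\lambda_j$ are the eigenvalues. Since $\theta_M'=-\Im\Tr G$,
\[
F(M):=\Tr(P_\eta*\varphi)(M)=\frac1\pi\int\varphi'(E)\theta_M(E)\,dE .
\]
Fix $e=\{j,k\}$ with $j\ne k$. Let $t=M_{jk}-M^e_{jk}$, let $G$ now be the resolvent of $M^e$, and put $g=|G_{jj}|+|G_{kk}|+|G_{jk}|$. The difference $\theta_M-\theta_{M^e}$ is the branch, continuous in $t$, of
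\[
\arg\big((1+tG_{jk})^2-t^2G_{jj}G_{kk}\big).
\]
By interlacing it is at most $2\pi$ in modulus. Hence it equals $2t\Im G_{jk}+O(t^2g^2)$: for $|t|g\le1/10$ this is Taylor's formula, and otherwise it follows from the bound $2\pi$. Therefore
\[
F(M)-F(M^e)=2t\,(P_\eta*\varphi')(M^e)_{jk}+O\Big(t^2\int|\varphi'|g^2dE\Big).
\]
Since $|t|\le|M_{jk}|+2n^{-1/2}$, (\ref{copy}) and (\ref{res}) give
\[
\E(F(M)-F(M^e))^2\le cn^{-1}\E\,(P_\eta*\varphi')(M)_{jk}^2+cn^{-2}\|\varphi'\|_{L^1}^2 .
\]
For a diagonal entry, $|\theta_M-\theta_{M^e}|\le c|t||G_{jj}|$, and the corresponding bound is $cn^{-1}\|\varphi'\|_{L^1}^2$. By the Efron--Stein inequality,
\[
\Var F\le c\,\E\int(P_\eta*\varphi')^2d\sigma+c\|\varphi'\|_{L^1}^2 .
\]
Finally, $(P_\eta*\varphi')^2\le P_\eta*(\varphi'^2)$, so the first term is at most $c\int\varphi'^2\,\E\,\Im n^{-1}\Tr G\,dE\le c\|\varphi'\|_{L^2}^2$.

(b) By Lemma \ref{l:sym} with $\Psi=\varphi(M)$, it suffices to estimate
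\[
\E\int\varphi^2d(\sigma+\sigma_\omega)\qquad\text{and}\qquad\sqrt n\,\Big\|\int\varphi\,d\nu\Big\|_2,\quad \nu\in\{\sigma_1-\sigma_2,\ \sigma_\omega-\sigma\}.
\]
Let $\mathcal D_j$ be the partition of $[-4,4)$ into $2^j$ equal half-open intervals, and choose $J$ with $1/n\le8\cdot2^{-J}<2/n$. By H\"older's inequality,
\begin{equation}\label{osc}
\sum_{I\in\mathcal D_j}\osc_I\varphi\le2^{j(1-1/p)} .
\end{equation}
By (\ref{mass}), (\ref{osc}) with $j=J$, and $|\varphi|\le1$, the first quantity is at most $c(\|\varphi\|_{L^1}+n^{-1/p})$.

Let $s$ be the Stieltjes transform of $\nu$, and let $I=[a,b)\subset[-4,4)$ with $1/n\le|I|\le1$. Put
\[
\nu_y(I)=\int P_y*\mathbf 1_I\,d\nu=\frac1\pi\int_I\Im s(E+iy)\,dE .
\]
Then $\pi\partial_y\nu_y(I)=\Re(s(b+iy)-s(a+iy))$. Integrating from $y=|I|$ down to $y=1/n$ and using (\ref{res}), we get $\|\nu_{1/n}(I)\|_2\le c(|I|/n)^{1/2}$. Moreover,
\[
|\mathbf 1_I-P_{1/n}*\mathbf 1_I|(\lambda)\le c(1+n|\lambda-a|)^{-1}+c(1+n|\lambda-b|)^{-1}.
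\]
Together with (\ref{mass}) this gives
\[
\sqrt n\,\|\nu(I)\|_2\le c\big(|I|^{1/2}+n^{-1/2}\log n\big).
\]

Let $\varphi_j$, $3\le j\le J$, be the step function of the averages of $\varphi$ over $\mathcal D_j$, and put $\varphi_2=0$. By (\ref{osc}), $\varphi_j-\varphi_{j-1}=\sum_{I\in\mathcal D_j}\gamma_I\mathbf 1_I$ with
\[
\sum_I|\gamma_I|\le c\min\big(2^{j(1-1/p)},2^j\|\varphi\|_{L^1}\big).
\]
By (\ref{mass}) and (\ref{osc}), $\|\int(\varphi-\varphi_J)d\nu\|_2\le cn^{-1/p}$. Hence
\[
\sqrt n\,\Big\|\int\varphi\,d\nu\Big\|_2\le c\sum_{j}\min\big(2^{-j(1/p-1/2)},2^{j/2}\|\varphi\|_{L^1}\big)+cn^{1/2-1/p}\log^2n .
\]
The sum is at most $c\|\varphi\|_{L^1}^{1-p/2}$, and the last term tends to $0$.

(c) Take $\eta=n^{\varepsilon-1}$ with $\varepsilon>0$ and $(1-\varepsilon)/p>1/2$. Let $\varphi_\eta$ be the convolution of $\varphi$ with a standard mollifier supported in $[-\eta,\eta]$. On an interval of length $\eta$, both $|\varphi-\varphi_\eta|$ and $c\eta|\varphi_\eta'|$ are bounded by the oscillation of $\varphi$ on the tripled interval. Hence $\|\varphi_\eta\|_{H^1}^2\le c/\eta=o(n)$. By (\ref{mass}) and H\"older's inequality, $\|\Tr(\varphi-\varphi_\eta)(M)\|_2\le cn\eta^{1/p}=o(\sqrt n)$. Now apply (a) to $\varphi_\eta$.
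\end{proof}

\section{Limiting probability law for $\xi_n^A[\varphi]$}\label{s:main}

\begin{theorem}\label{t:main}
Let $M$ and $A$ satisfy (\ref{mom}) and (\ref{A}), and let $\varphi$ be a bounded Borel function. Assume one of the following.
\begin{enumerate}
\item[(i)] $\mu_4<\infty$, and on a neighborhood of $[-2,2]$ the function $\varphi$ is absolutely continuous with $\varphi'\in L^2$.
\item[(ii)] $\mu_4<\infty$, $\Tr A=O(\sqrt n)$, and $\varphi$ has finite $p$-variation on a neighborhood of $[-2,2]$ for some $1\le p<2$.
\item[(iii)] $A$ has zero diagonal, $\varphi$ is continuous at almost every point of $[-2,2]$, and either $V$ is symmetric, or $\|A\omega\|=o(\sqrt n)$ and $(A\omega,\omega)\to0$.
\end{enumerate}
Then for every $x\in\mathbb R$
\begin{equation}\label{main}
\E\exp\big(ix\xi_n^\circ[\varphi]\big)-Z_n(x)\to0,\qquad n\to\infty,
\end{equation}
with $Z_n$ of (\ref{Z}). In cases (ii) and (iii) all $t_r$ in (\ref{Z}) are replaced by $0$. In case (iii) so are $\mu_3$ and $\kappa_4$.
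\end{theorem}

\begin{remark}
We have $|Z_n(x)-1|\le c|x|$ for $|x|\le1$. So $\xi_n^\circ[\varphi]$ is tight, and it converges in distribution along any subsequence on which $Z_n$ converges pointwise.

If $\Var\,\xi_n^A[\varphi]$ is bounded, as it is under the assumptions of \cite{Ly}, then uniform integrability gives $\E\xi_n^\circ[\varphi]=b_n+o(1)$. Centering at the mean then just removes the factor $e^{ixb_n}$. The cumulant series of \cite[Theorem 5.1]{Ly} is the expansion of the logarithm of the last factor in (\ref{Z}).
\end{remark}

\begin{remark}
Case (iii) applies to $\sqrt n\,\varphi(M)_{12}$. Under (\ref{mom}) alone, this variable converges in distribution to $a_1V$ plus an independent centered Gaussian of variance $\sum_{r\ge2}a_r^2$. In general the fourth moment cannot be dropped. It enters $\Theta_n$, and by the converse of the classical CLT, $\Tr M^2$ is tight after some centering only if $\mu_4<\infty$.
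\end{remark}

\begin{proof}[Proof of Theorem \ref{t:main}]
\emph{Reductions for (i) and (ii).} By Lemma \ref{l:trunc}, $\Pb\{M\ne M'\}\to0$ and $\E\operatorname{rank}(M-M')\to0$. Under a rank one perturbation, the intervals between the old and the new $j$th eigenvalues do not overlap. So H\"older's inequality gives, for $p\ge1$,
\begin{equation}\label{rank}
|\Tr\psi(M)-\Tr\psi(M')|\le n^{1-1/p}\|\psi\|_{[p]}\operatorname{rank}(M-M').
\end{equation}
If $\psi$ vanishes near $[-2,2]$, then $\psi(M')=0$ with probability tending to one, by Proposition \ref{p:known}(a). Consequently,
\begin{equation}\label{out}
\E\Tr\psi(M')\to0\quad\text{if, in addition, }\ \Var\Tr\psi(M')\le c .
\end{equation}
Apply this to $\psi=1-\chi$, where $0\le\chi\le1$ is smooth, supported in $(-3,3)$, and equal to $1$ near $[-2,2]$. By Theorem \ref{t:var}(a) and (\ref{rank}), the expected number of eigenvalues of $M$ outside any neighborhood of $[-2,2]$ tends to $0$.

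We may therefore multiply $\varphi$ by a smooth cutoff. So we assume that $\varphi$ has compact support in $(-3,3)$, and that $\varphi\in H^1(\mathbb R)$ in case (i) and $\|\varphi\|_{[p]}<\infty$ in case (ii). We may also replace $M$ by $M'$ in $\xi_n^\circ[\varphi]$. Indeed, by (\ref{rank}) the centering changes by $o(|\tau|n^{1-1/p})=o(1)$, where $p=1$ in case (i).

\emph{Case (i).} For a polynomial $q$, (\ref{main}) with $M'$ follows from Lemma \ref{l:exp} and Theorem \ref{t:poly}, because $M=M'$ with probability tending to one. It then holds for $\chi q$, with $\chi$ as above: (\ref{out}) applies to $q-\chi q$, by Lemma \ref{l:exp} and Theorem \ref{t:var}(a).

Choose $\chi$ equal to $1$ also on the support of $\varphi$, and choose $q$ so that $\|\varphi-\chi q\|_{H^1}\le\varepsilon$. We have
\begin{equation}\label{split}
\xi_n^\circ[\psi]=\Tr\psi(M')\Ao+\tau\big(\Tr\psi(M')-\E\Tr\psi(M')\big).
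\end{equation}
So Theorem \ref{t:var}(a) and (b), with $p=1$, give $\limsup_n\|\xi_n^\circ[\varphi-\chi q]\|_2\le c\varepsilon$. Let $\varepsilon\to0$ and use the continuity of $Z_n$ in $\varphi$.

\emph{Case (ii).} For smooth test functions the claim follows from case (i), since $\tau\to0$. The mollifications $\varphi_\varepsilon$ of $\varphi$ satisfy $\|\varphi_\varepsilon\|_{[p]}\le\|\varphi\|_{[p]}$ and converge to $\varphi$ in $L^1$ and $L^2$. By (\ref{split}), Theorem \ref{t:var}(b), (c) and $\tau=O(n^{-1/2})$,
\[
\lim_{\varepsilon\to0}\limsup_n\|\xi_n^\circ[\varphi-\varphi_\varepsilon]\|_2=0 .
\]
The continuity of $Z_n$ in $L^2(\rho_{sc})$ finishes this case.

\emph{Case (iii).} Choose a smooth compactly supported $\psi$ with $\int(\varphi-\psi)^2\rho_{sc}\le\varepsilon^2$. Let $V^L$ be $V\mathbf 1_{|V|\le L}$, standardized to mean $0$ and variance $1$. Let $M^L$ be obtained by applying this map to the off-diagonal entries of $W$.

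The matrix $\Psi=\varphi(M)-\psi(M^L)$ has bounded norm and a permutation invariant law. Its law is also sign invariant if $V$ is symmetric. By Lemma \ref{l:sym} and the assumptions on $A$,
\[
\E(\Tr A\Psi)^2\le cn^{-1}\E\|\Psi\|_{\HS}^2+o(1).
\]
We have $\|\psi(M)-\psi(M^L)\|_{\HS}\le\|\psi'\|_{L^\infty}\|M-M^L\|_{\HS}$. The function $(\varphi-\psi)^2$ is bounded and $\rho_{sc}$-almost everywhere continuous. So Proposition \ref{p:known}(a) gives
\[
\limsup_n\E(\Tr A\Psi)^2\le c\varepsilon^2+c\|\psi'\|^2_{L^\infty}\E(V-V^L)^2 .
\]
Case (i) applies to $M^L$ and $\psi$. There $b_n\to0$, and the terms of $\Theta_n$ containing $\mu_3$, $\kappa_4$ or $t_r$ vanish. Since $\|\Tr A(M-M^L)\|_2\le c\|V-V^L\|_2$, we conclude by letting $L\to\infty$ and then $\varepsilon\to0$.
\end{proof}

For $A=I$ the limiting variance is finite when $\sum rt_r^2<\infty$. This holds for every $\varphi\in H^{1/2}(\mathbb R)$ supported in $[-1,1]$. For $\Tr A=0$ it is finite for every bounded $\varphi$. The next theorem shows that finiteness is not enough, and that the last condition in case (iii) cannot be omitted.

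\begin{theorem}\label{t:no}
\begin{enumerate}
\item[(a)] Let $V$ and $V_0$ take finitely many values. There is a continuous $\varphi\in H^{1/2}(\mathbb R)$, supported in $[-1,1]$, such that $\Tr\varphi(M)-c_n$ is not tight for any constants $c_n$.
\item[(b)] Let $A_{jk}=n^{-1/2}$ for $j\ne k$, and $A_{jj}=0$. There are a bounded atomless law for $V$ and $V_0$ and a continuous $\varphi$, supported in $[-1,1]$, such that $\xi^A_n[\varphi]-c_n$ is not tight for any constants $c_n$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\widetilde M$ be an independent copy of $M$, and put $T_n\varphi=\Tr\varphi(M)A-\Tr\varphi(\widetilde M)A$. Let $\mathcal B$ be the Banach space of continuous functions supported in $[-1,1]$, intersected with $H^{1/2}$ in part (a). The $T_n$ are continuous linear maps from $\mathcal B$ to the space of random variables with convergence in probability.

If a statement fails, then $T_n\varphi$ is bounded in probability for every $\varphi\in\mathcal B$. By the Banach--Steinhaus theorem \cite[Theorem 2.6]{Ru}, $T_n\varphi_n$ is then bounded in probability for every bounded sequence $\varphi_n\in\mathcal B$. We construct a sequence for which it is not.

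(a) Let $\Sigma_n$ be the finite set of all possible eigenvalues in $(-1,1)$. For $\lambda\in\Sigma_n$, let $d(\lambda)$ be the difference of its multiplicities in $M$ and $\widetilde M$, and put $D_n=\sum d(\lambda)^2$.

For smooth $\psi\in\mathcal B$ with $|\psi|\le1$ we have $|T_n\psi|\le D_n$. By Theorem \ref{t:main}(i), $T_n\psi$ is asymptotically Gaussian with variance at least $4\sum_{r\ge3}rt_r^2$. This is arbitrarily large if $\psi$ oscillates rapidly. Hence $D_n\to\infty$ in probability.

For independent random signs $\zeta(\lambda)$, the Paley--Zygmund inequality gives $|\sum\zeta(\lambda)d(\lambda)|\ge\sqrt{D_n}/2$ with probability at least $3/16$. By Fubini's theorem the same holds for some non-random signs. Points have zero $H^{1/2}$-capacity: each point carries continuous bumps of height $1$ with arbitrarily small support and arbitrarily small $H^{1/2}$ norm. So there are $\varphi_n$, bounded in $\mathcal B$, that take these signs on $\Sigma_n$. Then $T_n\varphi_n$ is not bounded in probability.

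(b) There is a Cantor set of algebraically independent real numbers \cite{My}. Translate three small disjoint pieces of it by rationals to neighborhoods of $-2$, $0$ and $2$. Their union $\mathcal C$ is still algebraically independent, and it carries an atomless law with mean $0$ and variance $1$. Take this law for $V$ and $V_0$.

Call $W$ \emph{generic} if its entries $W_{jk}$, $j\le k$, are distinct elements of $\mathcal C$; this holds almost surely. The determinant of a symmetric matrix of indeterminates is irreducible. By Gauss's lemma, the characteristic polynomial of a generic $W$ is therefore irreducible over $\mathbb Q(\mathcal C)$.

So the eigenvalues are simple, and two generic matrices with a common eigenvalue have the same characteristic polynomial. Comparing traces shows that their diagonals agree after a permutation. Comparing the coefficients of $\prod_{l\ne j,k}W_{ll}$ in their determinants shows that their $(j,k)$ entries then agree. Thus a single eigenvalue determines a generic matrix up to conjugation by a permutation.

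We have $\xi_n^A[\varphi]=\sqrt n\int\varphi\,d\nu$, where $\nu=\sigma_\omega-\sigma$ is now formed from $M$. Put $D_n=\sqrt n\,|\nu|((-1,1))$. For large $m$, take smooth $\psi_1,\dots,\psi_m\in\mathcal B$ with disjoint supports, $|\psi_l|\le1$ and $\sum_{r\ge2}a_r^2\ge c/m$ for each $l$. By Theorem \ref{t:main}(i), every limit law of $\xi_n^A[\psi_l]$ has a Gaussian component of variance at least $c/m$. So, with a smaller $c$ and for large $n$, $|\xi_n^A[\psi_l]|\ge c/\sqrt m$ with probability at least $7/8$. By Markov's inequality, this holds for at least half of the $l$ with probability at least $3/4$. Since $D_n\ge\sum_l|\xi_n^A[\psi_l]|$, we get $\Pb\{D_n\ge K\}\ge3/4$ for every $K$ and all large $n$.

Let $\epsilon(M)$ be the sign of $\Tr M$ minus a median of $\Tr M$. Each sign has probability $1/2$. For an eigenvalue $\lambda\in(-1,1)$ of a generic matrix put $\zeta(\lambda)=\epsilon(M)\operatorname{sign}\nu(\{\lambda\})$. This is well defined, because permutations preserve $\nu$ and $\Tr M$.

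The sets $\{\zeta=1\}$ and $\{\zeta=-1\}$ are disjoint. They are $\sigma$-compact, being finite unions of continuous images of open subsets of a compact metric space. Exhaust them by compact sets and apply Urysohn's lemma. This gives $\varphi_n\in\mathcal B$ with $|\varphi_n|\le1$ and $\xi_n^A[\varphi_n]=\epsilon(M)D_n$ with probability at least $1-1/n$. Each of the events $\pm\xi_n^A[\varphi_n]\ge K$ then has probability at least $1/4-1/n$. So $T_n\varphi_n$ is not bounded in probability.
\end{proof}

\section{Auxiliary results}\label{s:aux}

Let $H$ be a $\delta$-admissible $N\times N$ matrix, $G=(H-z)^{-1}$ and $m=n^{-1}\Tr G$. Let $G^{(k)}$ be the resolvent of $H$ with the $k$th row and column removed, and let $h_k$ be the $k$th column without its diagonal entry. Put
\[
s=z+m,\qquad Y_k=h_k^TG^{(k)}h_k-n^{-1}\Tr G^{(k)} .
\]
We use the standard relations (see \cite{BK})
\begin{gather}
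G_{kk}^{-1}=-s+\Upsilon_k,\qquad|\Upsilon_k|\le|H_{kk}|+|Y_k|+(n\eta)^{-1},\qquad|\Tr G-\Tr G^{(k)}|\le\eta^{-1},\label{schur}\\
G_{kj}=-G_{kk}(G^{(k)}h_k)_j,\qquad G^{(k)}_{ij}=G_{ij}-\frac{G_{ik}G_{kj}}{G_{kk}},\qquad\|Gy\|^2=\frac{\Im(Gy,y)}{\eta},\label{ward}
\end{gather}
where $y$ is a real vector.

\begin{lemma}\label{l:LD}
Let $h$ be a vector of at most $n$ independent entries satisfying the conditions on the off-diagonal entries of a $\delta$-admissible matrix. Let $B$ be non-random and complex symmetric, with $|B_{ij}|\le L$ and $\sum_j|B_{ij}|^2\le L/\eta$, where $L\ge1$ and $1/n\le\eta\le2$. Put $Y=h^TBh-n^{-1}\Tr B$.
\begin{enumerate}
\item[(a)] For $q\ge4$, with $c$ independent of $L$,
\[
\E|Y|^q\le c\big((\|B\|_{\HS}/n)^q+L^q/n\big),\qquad
\E|(Bh)_j|^q\le c\Big(\big(n^{-1}\textstyle\sum_i|B_{ij}|^2\big)^{q/2}+L^q/n\Big).
\]
\item[(b)] For fixed $L,\vartheta,\varepsilon,D>0$ there is $\delta>0$ such that, for $n\eta\ge n^\varepsilon$,
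\[
\Pb\{|Y|>\vartheta\ \text{ or }\ \max_j|(Bh)_j|>\vartheta\}\le cn^{-D}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\E|h_j|^q\le\mu/n^2$ for $q\ge4$. Write $Y=\sum d_j$ with the martingale differences
\[
d_j=2h_j\ell_j+B_{jj}(h_j^2-1/n),\qquad\ell_j=\sum_{i<j}B_{ij}h_i .
\]
Their predictable variation is at most $8R+2\mu L^2/n$, where $R=n^{-1}\sum|\ell_j|^2$. Proposition \ref{p:known}(b) gives the stated bound for $(Bh)_j$, and likewise $\E|\ell_j|^q\le cL^q$. Applied to the vector $(\ell_j)_j$, which is a sum of independent vectors, it gives
\begin{equation}\label{R}
\E R^{q/2}\le c(\|B\|_{\HS}/n)^q+cn^{-1}(L/(n\eta))^{q/2}.
\end{equation}
Also $\sum\E|d_j|^q\le cL^q/n$. One more application of the same inequality proves (a).

For (b), we may assume $\vartheta\le1$, and we apply Freedman's inequality to real and imaginary parts. The sums $\ell_j$ and $(Bh)_j$ have increments at most $L\delta$ and variance at most $Ln^{-\varepsilon}$. So for small $\delta$ all of them are at most $\vartheta$ in modulus, outside an event of probability $cn^{-D}$.

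We may therefore replace $\ell_j$ by $\ell_j\mathbf 1_{|\ell_j|\le1}$ in $d_j$, which makes $|d_j|\le3L\delta$. Since $\|B\|_{\HS}^2/n^2\le Ln^{-\varepsilon}$, (\ref{R}) with large $q$ shows that the predictable variation is at most $n^{-\varepsilon/2}$, outside an event of probability $cn^{-D}$. Freedman's inequality now gives the bound $c\,n^{-\varepsilon\vartheta/(12L\delta)}$, which suffices for small $\delta$.
\end{proof}

\begin{lemma}\label{l:G}
Let $K=300$. For every $p\ge2$ there is $\delta>0$ such that, for all $\delta$-admissible $H$ with $n/2\le N\le n$, and for $|E|\le5$ and $1/n\le\eta\le1$,
\[
\Pb\{|G_{kk}|>K\}\le c(n\eta)^{-p},\qquad\E|G_{jk}|^p\le c .
\]
\end{lemma}

\begin{proof}
In Steps 1--3 we allow $n/4\le N\le n$. Put $D=2p+1$, $q=2D+4$, $\varepsilon=1/(5q)$ and $\vartheta=1/(100K)$, and let $\delta\le\vartheta$. Write $z_j=E+i2^j\eta$ and $x_j=2^jn\eta$. Let
\[
\Gamma=\max\big(\max_{i,l}|G_{il}|,\ \max_k|G_{kk}|^{-1}\big).
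\]
By the last identity in (\ref{ward}), $|\partial_\eta G_{il}|\le(\Im G_{ii}\Im G_{ll})^{1/2}/\eta$. Hence
\begin{equation}\label{mono}
|G_{kk}(z_j)|\le2|G_{kk}(z_{j+1})|,\qquad\Gamma(z_j)\le2\Gamma(z_{j+1}).
\end{equation}
Also, all entries of all the $G^{(k)}$ are at most $2\Gamma^3$ in modulus.

\emph{Step 1: a deterministic fact.} By (\ref{schur}),
\[
sG_{kk}+1=\Upsilon_kG_{kk},\qquad\rho_*:=n^{-1}\sum_k(sG_{kk}+1)=s(s-z)+N/n .
\]
If $|z|\le6$ and $|\rho_*|\le1/8$, then $1/8\le|s||s-z|\le9/8$, so $1/104\le|s|\le7$. Thus
\begin{equation}\label{det}
|\rho_*|\le1/8\ \text{ and }\ |\Upsilon_k|\le3\vartheta\quad\Longrightarrow\quad1/K\le|G_{kk}|\le K .
\end{equation}

\emph{Step 2: the scales $n\eta\ge n^\varepsilon$.} We claim that $\Pb\{\Gamma(z)>K\}\le cn^{-D}$. Descend through the $z_j$, starting from the one with $1\le\Im z_j<2$.

At the current scale, suppose that the entries of $G$ are at most $2K$ and those of the $G^{(k)}$ are at most $L=16K^3$. This is trivial at the first scale. At later scales it follows from $\Gamma(z_{j+1})\le K$ and (\ref{mono}).

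Apply Lemma \ref{l:LD}(b) conditionally on each minor, on the event that the entries of $G^{(k)}$ are at most $L$. Outside an event of probability $cn^{-D-1}$, all $|Y_k|$ and $|(G^{(k)}h_k)_l|$ are at most $\vartheta$. Then $|\Upsilon_k|\le3\vartheta$ and $|\rho_*|\le6K\vartheta<1/8$. So (\ref{det}) and (\ref{ward}) give $\Gamma(z_j)\le K$. There are $O(\log n)$ scales, and the claim follows.

By (\ref{mono}), for each $\eta\in[1/n,1]$, outside an event of probability $cn^{-D}$ we have $\Gamma(z)\le2Kn^\varepsilon$, and hence
\begin{equation}\label{crude}
\max_{k,i,l}|G^{(k)}_{il}(z)|\le n^{4\varepsilon}.
\end{equation}

\emph{Step 3: the scales $n\eta<n^\varepsilon$.} We show that $\Pb\{|G_{kk}(z)|>K\}\le cx_0^{-D}$. We may assume that $x_0=n\eta$ exceeds a large constant. Let $J$ be the first index with $x_J\ge n^\varepsilon$.

For $j<J$, call $k$ \emph{bad at $j$} if, at the point $z_j$, the entries of $G^{(k)}$ are at most $n^{4\varepsilon}$ and $n^{-1}\Im\Tr G^{(k)}\le4K$, but $|Y_k|>\vartheta$. No index is bad at $J$. By Lemma \ref{l:LD}(a),
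\[
\Pb\{k\text{ is bad at }j\}\le c\big(x_j^{-q/2}+n^{4\varepsilon q-1}\big)\le cx_j^{-D-2}.
\]
By Markov's inequality and Step 2, the following hold outside an event of probability $cx_0^{-D}$: $\Gamma(z_J)\le K$; at most $nx_j^{-2}$ indices are bad at $j$, for every $j<J$; and the given index is not bad at $0$. In that case (\ref{crude}) holds at all $z_j$, $j\le J$.

We prove by descending induction on $j$ that $|G_{kk}(z_j)|\le K$ for every $k$ not bad at $j$. This is true for $j=J$. Let $j<J$. Apply (\ref{mono}) from the first scale above $j$ at which $k$ is not bad. This gives, for every $k$,
\[
|G_{kk}(z_j)|\le2K+w_k,\qquad w_k=K\sum_{i>j}2^{i+1-j}\,\mathbf 1\{k\text{ is bad at }i\}.
\]
Here $n^{-1}\sum_kw_k\le2Kx_j^{-2}$. Hence $n^{-1}\sum_k|G_{kk}(z_j)|\le3K$, so that $|s|\le c$ and $n^{-1}\Im\Tr G^{(k)}\le4K$.

Every $k$ not bad at $j$ therefore has $|Y_k|\le\vartheta$ and $|\Upsilon_k|\le3\vartheta$. These indices contribute at most $9K\vartheta=0.09$ to $|\rho_*|$. The bad indices contribute at most $cx_j^{-2}$. So $|\rho_*|\le1/8$, and (\ref{det}) completes the induction.

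We have shown that $\Pb\{|G_{kk}|>K\}\le c(n\eta)^{-D}$ for all $\eta\ge1/n$, the case $\eta>1$ being trivial. By (\ref{mono}), $\Pb\{|G_{kk}(z)|>2^jK\}\le c2^{-jD}$. Hence $\E|G_{kk}|^{2p}\le c$.

\emph{Step 4: off-diagonal entries.} Let $N\ge n/2$, so that the diagonal bound applies also to $G^{(k)}$. On the event that the entries of $G^{(k)}$ are at most $n^{4\varepsilon}$, Lemma \ref{l:LD}(a) and (\ref{ward}) bound the conditional $2p$th moment of $(G^{(k)}h_k)_j$ by $c(|G^{(k)}_{jj}|^p+1)$. The complementary event has probability at most $cn^{-D}$, and there we use $|G_{kj}|\le n$. The first identity in (\ref{ward}) and the Schwarz inequality give $\E|G_{kj}|^p\le c$.
\end{proof}

\begin{lemma}\label{l:iso}
There is $\delta>0$ such that, for all $\delta$-admissible $n\times n$ matrices, and for $|E|\le5$ and $1/n\le\eta\le1$,
\[
\E|G_{11}-G_{22}|^2+\E|(G\omega,\omega)-n^{-1}\Tr G|^2\le c/(n\eta).
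\]
\end{lemma}

\begin{proof}
Take $\delta$ from Lemma \ref{l:G} with $p=60$, and put $\rho=(n\eta)^{-1/2}$, so that $n^{-1/2}\le\rho\le1$.

We have $G_{11}-G_{22}=G_{11}G_{22}(\Upsilon_2-\Upsilon_1)$. Since $\E|Y_k|^2\le cn^{-2}\E\|G^{(k)}\|_{\HS}^2\le c\rho^2$, (\ref{schur}) gives $\E|\Upsilon_k|^2\le c\rho^2$. This proves the first bound on the event $|G_{11}|,|G_{22}|\le K$. On the complement, use Lemma \ref{l:G} and the Schwarz inequality.

For the second bound, consider all sizes $n/2\le N\le n$. Let $\omega\in\mathbb R^N$ have all entries equal to $n^{-1/2}$, and define
\[
X=n^{-1}\sum_{i\ne j}G_{ij}=(G\omega,\omega)-m,\qquad r_k=n^{-1/2}\sum_{j\ne k}G_{kj},\qquad X_k=X-2n^{-1/2}r_k .
\]
Let $u_N$ be the supremum of $\E|X|^2$ over all $\delta$-admissible $N\times N$ matrices, at the given $z$. Then $u_N\le4n^2$. Assume $N-1\ge n/2$, and put $U=1+u_{N-1}$.

By (\ref{ward}), $r_k=-G_{kk}\,h_k^TG^{(k)}\omega$ and
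\[
\E|h_k^TG^{(k)}\omega|^4\le cn^{-2}\E\|G^{(k)}\omega\|^4\le c\rho^4\E|(G^{(k)}\omega,\omega)|^2\le c\rho^4U .
\]
Since $4/15=1/60+1/4$, H\"older's inequality gives
\begin{equation}\label{rk}
\|r_k\|_{15/4}\le c\rho U^{1/4}.
\end{equation}
From $X=n^{-1/2}\sum r_k$ we obtain
\begin{equation}\label{XX}
\E|X|^2=2n^{-1}\sum_k\E|r_k|^2+n^{-1/2}\sum_k\E\,r_k\overline{X_k}.
\end{equation}

If the signs of all off-diagonal entries in row and column $k$ are reversed, $r_k$ changes sign and $X_k$ does not change. We reverse these signs one at a time. All intermediate matrices are admissible. So $2\E r_k\overline{X_k}$ is a sum of $N-1$ differences of expectations, each between an admissible matrix $H$ and the same matrix with one entry $H_{kj}$ replaced by $-H_{kj}$.

Fix such a pair, and let $e=\{k,j\}$. The two matrices are obtained from $H^e$ by adding $t=\pm H_{kj}-H^e_{kj}$ to the entry $e$. Given $H^e$, these two values of $t$ have the same first and second moments. Both are bounded in modulus by $\bar t=|H_{kj}|+2n^{-1/2}$, which is independent of $H^e$.

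From now on, quantities without the argument $t$ refer to $H^e$. Let $\mathsf G$ and $\mathsf G(t)$ be the $2\times2$ blocks of the resolvents on $e$, and let $\Delta=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. The resolvent identity gives
\[
G_{il}(t)=G_{il}-\sum_{\alpha,\beta\in e}G_{i\alpha}T_{\alpha\beta}G_{\beta l},\qquad T=t\Delta-t^2\Delta\mathsf G(t)\Delta .
\]
With $w=1+\|\mathsf G\|+\|\mathsf G(t)\|$, it follows that
\[
T=O(|t|w),\qquad T=t\Delta+O(t^2w),\qquad T=t\Delta-t^2\Delta\mathsf G\Delta+O(|t|^3w^3).
\]
Put $v=G\omega$, $g=1+\|\mathsf G\|$ and $b=|r_k|+|r_j|+\rho g$. Then
\begin{align*}
r_k(t)&=r_k-\sum_{\alpha,\beta\in e}G_{k\alpha}T_{\alpha\beta}\big(v_\beta-n^{-1/2}G_{\beta k}\big),\\
X(t)&=X-\sum_{\alpha,\beta\in e}T_{\alpha\beta}\big(v_\alpha v_\beta-n^{-1}(G^2)_{\alpha\beta}\big).
\end{align*}
We have $|v_\alpha|\le b$, $n^{-1}|(G^2)_{\alpha\beta}|\le g\rho^2\le b^2$ and $n^{-1/2}g\le b$. So $r_k(t)-r_k$ and $X_k(t)-X_k$ are linear forms in $T$, with coefficients $O(gb)$ and $O(b^2)$ that depend only on $H^e$. Also $|r_k|\le b$ and $|X_k|\le|X|+2b^2$. Consequently,
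\[
r_k(t)\overline{X_k(t)}=\Pi(t)+O\big(\bar t^{\,3}w^4\,b(|X|+b^2)\big),
\]
where $\Pi$ is a quadratic polynomial whose coefficients depend only on $H^e$.

The expectations of $\Pi(t)$ for the two values of $t$ coincide. By H\"older's inequality and independence, the expectation of the remainder is at most
\[
c\,\|w\|_{20}^4\,\|\bar t\|_{15/4}^3\,\big(\|b\|_{10/3}\|X\|_2+\|b\|_{15/4}^3\big)\le cn^{-3/2}\big(\rho U^{1/4}u_N^{1/2}+\rho^3U^{3/4}\big).
\]
Here we used (\ref{copy}), Lemma \ref{l:G} and (\ref{rk}).

Summing over $j$ and $k$ in (\ref{XX}) and taking the supremum, we get
\[
u_N\le c\rho^2U^{3/4}+c\rho U^{1/4}u_N^{1/2},\qquad\text{and hence}\qquad u_N\le c\rho^2(1+u_{N-1})^{3/4}.
\]
In particular $1+u_N\le c(1+u_{N-1})^{3/4}$. Iterating from $N=\lceil n/2\rceil$, where $u_N\le4n^2$, gives $u_{n-1}\le c$. One more step gives $u_n\le c\rho^2$.
\end{proof}

\end{document}
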